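\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{d}{dt}}

\title[Global solutions of the inertial Qian--Sheng model]
{Global solutions of the inertial Qian--Sheng model\\
in the nematic regime and for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

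\begin{document}

\begin{abstract}
We study the inertial Qian--Sheng system, in which an incompressible viscous
flow interacts with a damped wave equation for the $Q$-tensor. We prove global
existence and asymptotic stability near every local minimiser of the bulk
potential, whatever the sign of the coefficient $a$ and the size of the inertia.
Local minimality is necessary, and under the usual structural relations our
threshold for the viscosity is optimal. We then remove the smallness of the data
when the Newtonian viscosity is large and, in two dimensions, when the inertia
is small.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the global solvability of the model of nematic liquid
crystals introduced by T.~Qian and P.~Sheng \cite{QS}, with its inertial term
retained. The unknowns are a velocity $v$ and an order tensor $Q$ with values in
the space $S_0$ of symmetric traceless $d\times d$ matrices, $d=2$ or $3$. They
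are defined on $\R^d$ or on a flat torus $\T^d$ and satisfy
\begin{align}
\dot v+\nabla p&=\nabla\cdot\big(\sigma-L\nabla Q\odot\nabla Q\big),
\qquad \nabla\cdot v=0,\label{eq:v}\\
J\ddot Q+h&=L\Delta Q-\psi_B'(Q).\label{eq:Q}
\end{align}
The dot stands for $\partial_t+v\cdot\nabla$, and
$(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$. Let $A$ and $\Omega$ be
the symmetric and skew parts of $\nabla v=(\partial_jv_i)_{ij}$, and let
$N=\dot Q-[\Omega,Q]$. The viscous terms are
\begin{equation}\label{eq:sigma}
\sigma=\beta_1(Q:A)Q+\beta_4A+\beta_5AQ+\beta_6QA+\frac{\mu_2}2N+\mu_1[Q,N],
\qquad h=\mu_1N-\frac{\tilde\mu_2}2A .
\end{equation}
The bulk potential and its gradient in $S_0$ are
\[
\psi_B(Q)=\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4,\qquad
\psi_B'(Q)=aQ-b\Big(Q^2-\frac{|Q|^2}d\Id\Big)+c|Q|^2Q .
\]
We always assume $J,L,\mu_1,\beta_4>0$.

F.~De Anna and A.~Zarnescu \cite{DZ} constructed global solutions for small data
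$(v,Q,\dot Q)\in H^s\times H^{s+1}\times H^s$, $s>d/2$, assuming that $a>0$,
that $J$ is small, and that $\mu_1$ and $\beta_4$ are large. They left the case
$a<0$ as an open problem. The strongest later result known to us is due to
N.~Jiang, Y.-L.~Luo, Y.~Ma and S.~Tang \cite{JLMT}. It allows every $J>0$ and
replaces the largeness of the viscosities by
$(\mu_2-\tilde\mu_2)^2<8\mu_1\beta_4$, for integer $s>d/2+1$. It still requires
$a>0$ and small data near $Q=0$, so that the term $aQ$ damps the order tensor.

Near a nematic state the available results are local in time: see \cite{WLW} for
existence and \cite{LW,LWZ} for the limit to the Ericksen--Leslie system. The
limit $J\to0$ for small data is treated in \cite{LM}, and dissipative solutions
of an inviscid variant are constructed in \cite{FRSZ}. For small global
solutions of the inertial Ericksen--Leslie system see \cite{JL}.

\subsection{Physical aspects}
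The homogeneous phases that can be observed are the local minimisers of
$\psi_B$. For $c>0$ they are (see Lemma~\ref{lem:bulk}):
\begin{itemize}
\item the isotropic state $Q=0$, if $a>0$;
\item the tensors with $|Q|^2=-a/c$, if $a\le0$ and either $d=2$ or $b=0$;
\item the uniaxial states $\tau(n\otimes n-\frac13\Id)$ with $|n|=1$ and
$4c\tau=b+\operatorname{sgn}(b)\sqrt{b^2-24ac}$, if $d=3$, $b\ne0$ and
$b^2>24ac$.
\end{itemize}
Every value of $a$ has at least one such phase. A nematic phase can be rotated
at no cost, so the Hessian of $\psi_B$ has a kernel there and the damping used
in \cite{DZ,JLMT} is missing.

Viscous losses are measured by a quadratic form. Given a traceless matrix $G$
and $Y\in S_0$, evaluate \eqref{eq:sigma} with $(G,Y)$ in place of
$(\nabla v,\dot Q)$ and put $\cD_Q(G,Y)=\sigma:G+h:Y$. Since
$[Q,S]:\Omega=-S:[\Omega,Q]$ for symmetric $S$,
\begin{equation}\label{eq:D}
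\begin{aligned}
\cD_Q(G,Y)={}&\beta_1(Q:A)^2+\beta_4|A|^2+(\beta_5+\beta_6)\tr(QA^2)+\mu_1|N|^2\\
&+\frac{\mu_2-\tilde\mu_2}2A:N-\frac{\beta_6-\beta_5+\tilde\mu_2}2A:[\Omega,Q].
\end{aligned}
\end{equation}
For small data near a state $Q_*$ we only ask that simple shears dissipate
energy at $Q_*$:
\begin{equation}\tag{D}\label{D}
\cD_{Q_*}(u\otimes\xi,Y)>0\qquad\text{whenever } u\cdot\xi=0
\text{ and }(u\otimes\xi,Y)\neq0 .
\end{equation}
This holds for large $\beta_4$, whatever the other coefficients are. At $Q_*=0$
it reads $(\mu_2-\tilde\mu_2)^2<16\mu_1\beta_4$.

The energy law of \cite{DZ} is derived under the structural relations
\begin{equation}\tag{S}\label{S}
\beta_1\ge0,\qquad\beta_5+\beta_6=0,\qquad\beta_6-\beta_5=\mu_2=-\tilde\mu_2 .
\end{equation}
Under \eqref{S}, condition \eqref{D} is equivalent, for every $Q_*$, to
\begin{equation}\label{eq:thr}
\mu_2^2<4\mu_1\beta_4 .
\end{equation}
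Sufficiency is clear from \eqref{eq:D}. For necessity take $u,\xi$ to be
eigenvectors of $Q_*$ and $N=-\frac{\mu_2}{2\mu_1}A$. Inequality \eqref{eq:thr}
is the dissipativity condition used in \cite{LWZ}.

\subsection{Main results}
Fix $s>d/2$ and a critical point $Q_*$ of $\psi_B$. A \emph{strong solution} on
$[0,T)$ is a solution with
\[
(v,Q-Q_*,\dot Q)\in C([0,T);H^s\times H^{s+1}\times H^s),\qquad
\nabla v\in L^2_{loc}([0,T);H^s).
\]
The initial values are denoted by $(v_0,Q_0,W_0)$, with $\nabla\cdot v_0=0$, and
their size by
\[
\eta_0=\|v_0\|_{H^s}+\|Q_0-Q_*\|_{H^{s+1}}+\sqrt J\,\|W_0\|_{H^s}.
\]
We fix an arbitrary $J_1>0$ and let $0<J\le J_1$. The constants in the two
theorems may depend on $J_1$, but not on $J$.

\begin{theorem}\label{thm:small}
{\bf[Global existence near every stable phase]}
Consider \eqref{eq:v}--\eqref{eq:Q} in $\R^d$. Let $a,b\in\R$, $c>0$, and let
$Q_*$ be any local minimiser of $\psi_B$. (If $a>0$ and $Q_*=0$, any $c\in\R$ is
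allowed.) Assume \eqref{D}. There are $\eps_0,C>0$ such that, if
$\eta_0<\eps_0$, there is a unique global strong solution, and
\begin{equation}\label{eq:main}
\begin{aligned}
&\sup_{t\ge0}\Big(\|v\|_{H^s}^2+J\|\dot Q\|_{H^s}^2+\|\nabla Q\|_{H^s}^2
+\|\psi_B'(Q)\|_{H^{s+1}}^2\Big)\\
&\quad+\int_0^\infty\Big(\|\nabla v\|_{H^s}^2+\|\dot Q\|_{H^s}^2
+\|\nabla^2Q\|_{H^{s-1}}^2+\|\psi_B'(Q)\|_{H^{s+1}}^2\Big)dt\le C\eta_0^2 .
\end{aligned}
\end{equation}
The quantity under the supremum tends to $0$ as $t\to\infty$.
\end{theorem}

If $a>0$ and $Q_*=0$, then $|\psi_B'(Q)|\simeq|Q|$ and \eqref{eq:main} is the
estimate of \cite{DZ}. Even in that case the theorem improves on \cite{JLMT}, by
one derivative and by a factor $2$ in the condition on the viscosities.

The second result allows data of any size.

\begin{theorem}\label{thm:large}
{\bf[Global existence for large data]}
Consider \eqref{eq:v}--\eqref{eq:Q} in $\R^d$ or $\T^d$. Let $a,b\in\R$, $c>0$,
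and let $Q_*$ be a global minimiser of $\psi_B$. For every $M>0$ there are
$\beta_*,J_*,C_M>0$ with the following property. Suppose that $\eta_0\le M$ and
that one of these conditions holds:
\begin{itemize}
\item[(i)] $d\in\{2,3\}$ and $\beta_4\ge\beta_*$, the other viscosities being
fixed and subject to no relation;
\item[(ii)] $d=2$, the viscosities are fixed and satisfy \eqref{S} and
\eqref{eq:thr}, and $J\le J_*$.
\end{itemize}
Then there is a unique global strong solution, and
\[
\sup_{t\ge0}\Big(\|v\|_{H^s}+\sqrt J\|\dot Q\|_{H^s}+\|\nabla Q\|_{H^s}
+\|Q\|_{L^\infty}\Big)
+\int_0^\infty\Big(\|\nabla v\|_{L^2}^2+\|\dot Q\|_{L^2}^2\Big)dt\le C_M .
\]
In $\R^d$, moreover, $|v|+|\dot Q|+|\nabla Q|+\psi_B(Q)-\min\psi_B\to0$ uniformly
in $x$ as $t\to\infty$.
\end{theorem}

On a torus every $Q_0\in H^{s+1}$ is admissible. In particular, the theorem
covers $a<0$ with data near the unstable state $Q=0$. The thresholds then depend
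only on the torus, on $s$ and on the remaining coefficients.

Finally, the two hypotheses of Theorem~\ref{thm:small} are there for a reason.

\begin{proposition}\label{prop:sharp}
Let $c>0$, $J>0$, and let $Q_*$ be a critical point of $\psi_B$. Assume either
that
\begin{itemize}
\item[(i)] \eqref{D} holds and $Q_*$ is not a local minimiser, or that
\item[(ii)] \eqref{S} holds and $\mu_2^2>4\mu_1\beta_4$.
\end{itemize}
Then there are no $\eps_0,C>0$ such that all data in $\R^d$ with
$\eta_0<\eps_0$ have a global strong solution satisfying \eqref{eq:main}.
\end{proposition}

Thus, for $c>0$, under \eqref{S} and away from $\mu_2^2=4\mu_1\beta_4$, the
conclusion of Theorem~\ref{thm:small} holds if and only if $Q_*$ is a local
minimiser and \eqref{eq:thr} is satisfied. We do not obtain global existence for
arbitrary data with all coefficients fixed; see Section~\ref{sec:open}.

The proofs never need a uniform bound on $Q-Q_*$ in $L^2$. The exact energy law
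controls the low frequencies of $(v,\dot Q,\nabla Q)$. A corrector with a
frequency weight shows that the high frequencies are damped for any sign of $a$.
The potential then enters the estimate only through
$\|\psi_B'(Q)\|_{L^2}$, which is bounded in terms of the energy.

From \cite{DZ} we take the norm $L^2\cap\dot H^s$, the idea of testing
\eqref{eq:Q} with $Q$, the Friedrichs scheme and the proof of uniqueness in
$L^2$. In Theorem~\ref{thm:large}(i) the cubic term is critical when $d=3$, and
we control it by the dissipation integral, as Babin and Vishik \cite{BV} do for
damped waves. Part (ii) is in the spirit of the results of \cite{BNP,PR} on
hyperbolic perturbations of the planar Navier--Stokes equations. For planar
large data in a $Q$-tensor model without inertia see \cite{PZ}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:energy} contains the energy law and the facts we need about
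$\cD_Q$ and $\psi_B$. Section~\ref{sec:small} gives the high-norm estimates and
proves Theorem~\ref{thm:small}. Theorem~\ref{thm:large} is proved in
Section~\ref{sec:large} and Proposition~\ref{prop:sharp} in
Section~\ref{sec:sharp}. Section~\ref{sec:open} lists open problems, and the
Appendix collects some inequalities.

\medskip
\noindent\textbf{Notations and conventions.}
Repeated indices are summed, $B:B'=B_{ij}B'_{ij}$ and
$(\nabla\cdot B)_i=\partial_jB_{ij}$. We write $\|\cdot\|$ and
$\ip\cdot\cdot$ for the norm and product of $L^2$, and $\Lambda=\sqrt{-\Delta}$.
For $r>0$ we set $\ip fg_r=\ip fg+\ip{\Lambda^rf}{\Lambda^rg}$, with norm
$\|\cdot\|_r$. We put $\|f\|_\cA=\|\hat f\|_{L^1}$, the integral being a sum on
the torus. A Fourier multiplier and its symbol share the same letter. The
letters $\gamma,\theta$ denote small positive constants. Note that $s>1$.

\section{Energy law and apriori bounds}\label{sec:energy}

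We use the notation
\begin{gather*}
\psi=\psi_B-\psi_B(Q_*),\qquad q=Q-Q_*,\qquad W=\dot Q,\qquad F=\nabla Q,\\
U=(v,\sqrt JW,\sqrt LF),\qquad Z=(\nabla v,W),\qquad X=\|U\|_s^2,\qquad
E=\frac12\|U\|^2+\int\psi(Q).
\end{gather*}
The system becomes
\begin{equation}\label{eq:sys}
\begin{aligned}
\dot v+\nabla p&=\nabla\cdot(\sigma-LF\odot F),&\qquad
J\dot W+h&=L\partial_kF_k-\psi'(Q),\\
\dot F_k&=\partial_kW-\partial_kv_lF_l,& \dot q&=W .
\end{aligned}
\end{equation}
We write $(\sigma,h)=\cM(Q)Z$, where the matrix $\cM$ is polynomial in $Q$. Then
$\cD_Q(Z)=Z\cdot\cM(Q)Z$. Two features of $\cM$ will be used. The coefficient
$\beta_4$ occurs only in the constant part of $\sigma$, and the coefficient of
$W$ in $h$ is the constant $\mu_1$.

Multiply the first three equations in \eqref{eq:sys} by $v$, $W$ and $LF_k$. The
two cubic terms in $(\nabla v,F,F)$ cancel, and
$\ip{\psi'(Q)}W=\ddt\int\psi(Q)$. Hence every strong solution satisfies
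\begin{equation}\label{eq:energy}
\frac{dE}{dt}+\int\cD_Q(Z)=0 .
\end{equation}
We call a bounded field $Q$ \emph{$\delta$-coercive} if
\[
\int\cD_{Q(x)}(\nabla u,Y)\,dx\ge\delta\big(\|\nabla u\|^2+\|Y\|^2\big)
\]
for all divergence-free $u\in H^1$ and all $S_0$-valued $Y\in L^2$. A small
change of $Q$ in $L^\infty$ changes the best $\delta$ only slightly.

\begin{lemma}\label{lem:coer}
Assume \eqref{D}. There are $\rho,\delta>0$ such that $Q$ is $\delta$-coercive
if $\|Q-Q_*\|_{L^\infty}\le\rho$. For $d=2$ it suffices that every value of $Q$
lie within distance $\rho$ of the orbit of $Q_*$ under rotations.
\end{lemma}

\begin{proof}
The pairs in \eqref{D}, together with $0$, form a closed cone. On it
$\cD_{Q_*}$ therefore dominates a multiple of the squared norm. The real and
imaginary parts of $(\widehat{\nabla u},\hat Y)(\xi)$ belong to this cone. By
Plancherel's theorem the constant field $Q_*$ is coercive, and the first claim
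follows by perturbation.

For $d=2$ the cone is the zero set of the quadratic form $\tr G^2=-2\det G$.
Finsler's lemma \cite{Fi} states that if a quadratic form $f$ is positive at the
nontrivial zeros of a quadratic form $g$, then $f+\lambda g$ is positive definite
for some $\lambda\in\R$. So $\cD_Q+\lambda\tr G^2$ is positive definite at
$Q=Q_*$. By rotation invariance and continuity it is uniformly positive definite
for $Q$ near the orbit. It remains to note that $\int\tr(\nabla u)^2=0$.
\end{proof}

\begin{lemma}\label{lem:bulk}
{\rm(a)} Let $Q_*$ be as in Theorem~\ref{thm:small}. There is a compact set
$\Sigma\ni Q_*$, equal to the orbit of $Q_*$ when $d=2$, such that near
$\Sigma$, with $d_\Sigma$ the distance to $\Sigma$,
\begin{equation}\label{eq:bulk}
d_\Sigma^4+|\psi'|^2\lesssim\psi\lesssim d_\Sigma|\psi'|,\qquad
\psi''\ge-C|\psi'| .
\end{equation}
{\rm(b)} Let $c>0$ and let $Q_*$ be a critical point that is not a local
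minimiser. Then there is $P\in S_0$ with $\psi(Q_*+tP)\le-t^3$ for small $t>0$.
For $d=2$ this case occurs only when $Q_*=0$ and $a<0$.
\end{lemma}

\begin{proof}
The Hessian at $0$ is $a$ times the identity. This settles $Q_*=0$, $a\neq0$.

Let $d=2$ or $b=0$. Then $\psi'=(a+c|Q|^2)Q$, so the only remaining critical
points form the set $\Sigma=\{|Q|^2=-a/c\}$, with $a\le0$. For these
$\psi=\frac c4(|Q|^2+a/c)^2$ and $\psi''\ge a+c|Q|^2$. This gives
\eqref{eq:bulk} both for $a=0$ and for $a<0$.

Let $d=3$ and $b\ne0$. If $Q_*=0$ and $a=0$, the cubic term gives (b). The
eigenvalues of any critical point solve one quadratic equation. Hence a nonzero
critical point is $Q_*=\tau(n\otimes n-\frac13\Id)$, and
$2c\tau^2-b\tau+3a=0$. Its Hessian is
\begin{equation}\label{eq:hess}
\psi''(Q_*)P=(a+c|Q_*|^2)P-b\Big(Q_*P+PQ_*-\frac2d(Q_*:P)\Id\Big)+2c(Q_*:P)Q_*.
\end{equation}
The eigenvalues are $0$ (twice, tangent to the orbit), $b\tau$ (twice) and
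$\tau(4c\tau-b)/3$. A negative eigenvalue gives (b). If $4c\tau=b$, then
$t\mapsto\psi(tQ_*)$ has zero second derivative and nonzero third derivative at
$t=1$, which also gives (b). In the remaining case the Hessian is positive
definite normally to the orbit $\Sigma$. Then $\psi\simeq d_\Sigma^2$,
$|\psi'|\simeq d_\Sigma$ and $\psi''\ge-Cd_\Sigma$, and \eqref{eq:bulk} follows.
\end{proof}

\section{Global strong solutions}\label{sec:small}

\subsection{A priori high-norm estimates}
In this subsection the domain is $\R^d$ or $\T^d$, and we consider a strong
solution with $\|Q\|_{L^\infty}\le\kappa$. Constants may depend on $\kappa$, and
on $\delta$ when coercivity is assumed. They depend neither on $J$ nor on
$\beta_4$. Let $\cK=[\Lambda^s,\cM(Q)]Z$, and let $\cK_h$ be its component
corresponding to $h$.

\begin{lemma}\label{lem:top}
We have
\begin{equation}\label{eq:top}
\frac12\ddt\|\Lambda^sU\|^2+\int\cD_Q(\Lambda^sZ)
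=-\ip{\Lambda^s\psi'(Q)}{\Lambda^sW}-\ip\cK{\Lambda^sZ}+\cT,
\end{equation}
where
\begin{gather}
|\cT|\lesssim\big(\|\nabla v\|_\cA\|\Lambda^sU\|+\|\nabla v\|_s\|U\|_\cA\big)
\|\Lambda^sU\|,\label{eq:T}\\
\|\cK\|\lesssim\|F\|^{1-\frac d{2s}}\|F\|_s^{\frac d{2s}}
\|Z\|^{\frac1s}\|Z\|_s^{1-\frac1s}
+\|F\|^{\frac1s}\|F\|_s^{1-\frac1s}
\|Z\|^{1-\frac d{2s}}\|Z\|_s^{\frac d{2s}},\label{eq:K}\\
|\ip\cK{\Lambda^sZ}|+\|\cK_h\|^2\lesssim(X^{1/2}+X)\|\nabla v\|_s\|Z\|_s .
\label{eq:K2}
\end{gather}
If in addition $X\le K$ and $Q$ is $\delta$-coercive, then
\begin{equation}\label{eq:rough}
\ddt\|\Lambda^sU\|^2+\int\cD_Q(\Lambda^sZ)\le C(K,\kappa,\delta)\,(1+\|Z\|^2).
\end{equation}
\end{lemma}

\begin{proof}
Apply $\Lambda^s$ to \eqref{eq:sys} and multiply by $\Lambda^sv$, $\Lambda^sW$
and $L\Lambda^sF_k$. This gives \eqref{eq:top} with
\[
\cT=-\ip{[\Lambda^s,v\cdot\nabla]U}{\Lambda^sU}
+L\ip{\Lambda^s(F\odot F)}{\Lambda^s\nabla v}
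-L\ip{\Lambda^s(\partial_kv_lF_l)}{\Lambda^sF_k}.
\]
Estimate \eqref{eq:T} follows from \eqref{A:tr} and \eqref{A:prod}.

By \eqref{A:comp}, $\|\nabla\cM(Q)\|_s\lesssim\|F\|_s$ and
$\|\Lambda^s\cM(Q)\|\lesssim\|\Lambda^{s-1}F\|$. Also
$\|\nabla\cM(Q)\|\lesssim\|F\|$. Now \eqref{A:com}, \eqref{A:int} and
interpolation give \eqref{eq:K}. Because $\cK_h$ does not involve $W$, the same
argument gives $\|\cK_h\|\lesssim\|F\|_s\|\nabla v\|_s$. The other component of
$\cK$ is paired with $\Lambda^s\nabla v$, and \eqref{eq:K2} follows.

If $X\le K$, the right side of \eqref{eq:top} is at most
$C\|Z\|_s+\|\cK\|\|Z\|_s$. Both powers of $\|Z\|_s$ in \eqref{eq:K} are less
than one. So this is at most $\frac\delta2\|\Lambda^sZ\|^2+C(1+\|Z\|^2)$, which
proves \eqref{eq:rough}.

To justify the computation, first use the bounded symbol $\min(|\xi|,n)^s$
instead of $|\xi|^s$. Its increments are dominated by those of $|\xi|^s$. By the
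proof of Lemma~\ref{lem:ineq}, the commutators converge in $L^2$ by dominated
convergence, and we may let $n\to\infty$ in the time-integrated identity. This
argument needs only $(v,q,W)\in L^\infty_t(H^s\times H^{s+1}\times H^s)$ and
$\nabla v\in L^2_tH^s$.
\end{proof}

Identity \eqref{eq:top} contains no dissipation of $F$. To produce some, let
$w\ge0$ be an even symbol with $w+|\nabla w|\le B(1+|\xi|)^{2s}$. Testing the
equation for $W$ with $wq$ and using $\dot q=W$, we find
\begin{equation}\label{eq:cross}
\ddt J\ip W{wq}+L\|w^{1/2}F\|^2
=-\ip{h+\psi'(Q)}{wq}+J\|w^{1/2}W\|^2-J\ip W{[w,v\cdot\nabla]q}.
\end{equation}
By \eqref{A:tri}, the last term is $O(JB\|\nabla v\|_s\|W\|_s\|F\|_s)$.

For a parameter $R\ge1$ with $JR^2\le J_1$ we put
\[
m(\xi)=\min(|\xi|,R)^2,\qquad \Psi=\|Z\|_s^2+\|m^{1/2}F\|_s^2 .
\]
Since $\min(|\xi|,1)^2\le m\le|\xi|^2$ and $Jm\le J_1$,
\begin{equation}\label{eq:Psi}
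\|\Lambda^sU\|^2+\|\nabla F\|_{s-1}^2\lesssim\|m^{1/2}U\|_s^2\lesssim\Psi .
\end{equation}

\begin{proposition}\label{prop:key}
Suppose that $Q$ is $\delta$-coercive and $\psi(Q)\ge0$ on a time interval.
There is a function $\Phi$ with $\frac14X\le\Phi\le E+X$ and
\begin{equation}\label{eq:key}
\Phi'+\gamma\Psi\le C\|\psi'(Q)\|^2+C\cR,
\end{equation}
where $\gamma,C$ do not depend on $R$, and
\[
\cR=|\cT|+|\ip\cK{\Lambda^sZ}|+\|\cK_h\|^2+JR^2\|\nabla v\|_s\|W\|_s\|F\|_s .
\]
Moreover,
\begin{equation}\label{eq:R}
\cR\lesssim(X^{1/2}+X)\|\nabla v\|_s\big(\|Z\|_s+\|\Lambda^sU\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Take $w=m(1+|\xi|^{2s})$ in \eqref{eq:cross}, so that $B\lesssim R^2$, and let
$\cC=J\ip W{mq}_s$. From $m\le R|\xi|$ we get $|\cC|\lesssim\sqrt JR\,X\lesssim X$.
From $m\le m^{1/2}|\xi|$ we get $\|mq\|_s\le\|m^{1/2}F\|_s$. Also
$\|h\|_s\lesssim\|Z\|_s+\|\cK_h\|$. Therefore
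\[
\cC'+\frac L2\|m^{1/2}F\|_s^2\lesssim\|Z\|_s^2+\|\psi'(Q)\|_s^2+\cR .
\]
Set $\Phi=E+\frac12\|\Lambda^sU\|^2+\theta\cC$ with $\theta$ small. Adding
\eqref{eq:energy} and \eqref{eq:top}, we obtain \eqref{eq:key} with
$\|\psi'(Q)\|_s^2$ on the right side. By \eqref{A:comp},
\begin{equation}\label{eq:psi'}
\|\psi'(Q)\|_{s+1}\lesssim\|\psi'(Q)\|+\|\Lambda^sF\| .
\end{equation}
Interpolation and \eqref{eq:Psi} then give
$\|\psi'(Q)\|_s^2\le\eps\Psi+C_\eps\|\psi'(Q)\|^2$, and \eqref{eq:key} follows.
Finally, \eqref{eq:R} is a consequence of \eqref{eq:T} and \eqref{eq:K2}.
\end{proof}

\subsection{Strong solutions}

\begin{proposition}\label{prop:local}
Let $Q_0$ be $2\delta$-coercive. There is a strong solution, with $Q$
$\delta$-coercive, on an interval whose length depends only on $\delta$, on an
upper bound for $\eta_0$ and on the coefficients. A strong solution with $Q$
uniformly coercive coincides with every strong solution having the same data.
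\end{proposition}

\begin{proof}
Here constants may depend on $J$. Let $S_n$ be the projection onto
$|\xi|\le n$. Apply $S_n$ to the data and to every term in the equations for
$v,W,q$, and eliminate $p$ by the Leray projector. This gives an ordinary
differential equation in $S_nL^2$.

Since $S_n$ is an orthogonal projection commuting with $\Lambda^s$, its solution
satisfies \eqref{eq:top}, and also
\[
\frac12\ddt\big(\|U\|^2+\|q\|^2\big)+\int\cD_Q(Z)=\ip{q-\psi'(Q)}W .
\]
Let $y=X+\|q\|^2$ and note that $\|Z\|^2\lesssim y$. As long as $Q$ is
$\delta$-coercive, \eqref{eq:rough} gives
\[
y'+\delta\|Z\|_s^2+\|\partial_tq\|_{L^\infty}\le G(y)
\]
with an increasing function $G$ independent of $n$. For large $n$ the initial
tensor is $\frac32\delta$-coercive. Hence coercivity and a bound for $y$ persist
on a common interval $[0,T]$.

On that interval $\partial_tU$ is bounded in $L^2_tH^{s-1}$. By the Aubin--Lions
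lemma a subsequence of $(U,q)$ converges locally uniformly, while $\nabla v$
converges weakly in $L^2_tH^s$. The limit solves the system and $U$ is weakly
continuous in $H^s$. By \eqref{eq:top}, $\|\Lambda^sU\|$ is continuous, so the
limit is a strong solution.

For uniqueness, denote differences of two solutions by a tilde and let
$\tilde y=\|\tilde U\|^2+\|\tilde q\|^2$. Subtracting the equations
\eqref{eq:sys} gives, on compact time intervals,
\begin{align*}
\frac12\tilde y'+\int\cD_{Q_1}(\tilde Z)\lesssim{}&
\|Z_2\|_{L^\infty}\|\tilde q\|\|\tilde Z\|
+\|\tilde v\cdot\nabla U_2\|\|\tilde U\|
+\|\nabla v_1\|_{L^\infty}\|\tilde F\|^2\\
&+(\|\tilde F\|+\|\tilde q\|)(\|\tilde Z\|+\|\tilde v\|).
\end{align*}
Since $s>d/2$, we have
$\|\tilde v\cdot\nabla U_2\|\lesssim\|\tilde v\|_1\|U_2\|_s$. Absorbing
$\|\tilde Z\|^2$ leaves
$\tilde y'\lesssim(1+\|Z_1\|_s^2+\|Z_2\|_s^2)\tilde y$. Thus $\tilde y=0$.
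\end{proof}

The equation $\dot q=W$ implies
\begin{equation}\label{eq:q}
\|q(t)\|\le\|q(0)\|+\int_0^t\|W\| .
\end{equation}
Consequently a solution can be continued as long as $X$ stays bounded and $Q$
stays uniformly coercive.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\textbf{Existence part.} Take $R=1$. Fix $\rho>0$ so small that
\eqref{eq:bulk} holds for $d_\Sigma\le\rho$ and Lemma~\ref{lem:coer} applies.
Let $[0,T)$ be the maximal interval on which the solution exists and satisfies
\[
d_\Sigma(Q)\le\rho,\qquad X\le\rho_1^2,
\]
with a small $\rho_1$ to be fixed. On it $Q$ is bounded and $\delta$-coercive.
For $d=2$ this is the second part of Lemma~\ref{lem:coer}. For $d=3$ we use the
first part and $\|q\|_{L^\infty}\lesssim\|F\|_1\lesssim\rho_1$. In particular
$E(t)+\delta\int_{t_0}^t\|Z\|^2\le E(t_0)$.

Testing the equation for $W$ with $\psi'(Q)$ gives
\[
\ddt J\ip W{\psi'(Q)}+\|\psi'(Q)\|^2
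=-\ip h{\psi'(Q)}+J\int\psi''(Q)(W,W)-L\int\psi''(Q)(F_k,F_k).
\]
By \eqref{eq:bulk}, the last term is at most $C\|\psi'(Q)\|\|F\|_{L^4}^2$, and
$J|\ip W{\psi'(Q)}|\lesssim E$. The Gagliardo--Nirenberg inequality and
\eqref{eq:Psi} give
\begin{equation}\label{eq:L4}
\|F\|_{L^4}^4+\|v\|_{L^4}^4\lesssim X\Psi .
\end{equation}
It follows that
\[
\int_{t_0}^t\|\psi'(Q)\|^2\lesssim E(t_0)+\int_{t_0}^tX\Psi .
\]
We insert this into the time integral of \eqref{eq:key}. By \eqref{eq:R} and
\eqref{eq:Psi}, $\cR\lesssim\rho_1\Psi$. So for small $\rho_1$ and
$0\le t_0\le t<T$,
\begin{equation}\label{eq:closed}
(E+X)(t)+\int_{t_0}^t\big(\Psi+\|\psi'(Q)\|^2\big)\le C(E+X)(t_0).
\end{equation}
At $t_0=0$ the right side is $O(\eta_0^2)$. By Sobolev's inequality and
\eqref{eq:bulk},
\[
\|d_\Sigma(Q)\|_{L^\infty}\lesssim\|d_\Sigma(Q)\|_{L^4}+\|F\|_{L^6}
\lesssim E^{1/4}+X^{1/2}\lesssim\eta_0^{1/2}.
\]
For small $\eta_0$ both conditions defining $T$ are strictly improved, so
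$T=\infty$. Estimate \eqref{eq:main} follows from \eqref{eq:closed},
\eqref{eq:Psi}, \eqref{eq:psi'} and $\|\psi'(Q)\|^2\lesssim E$. Uniqueness is
part of Proposition~\ref{prop:local}.

\smallskip
\textbf{Long-time part.} The function $g=(\Psi+\|\psi'(Q)\|^2)^{1/2}$ lies in
$L^2(\R_+)$. Hence $\int_0^tg=o(\sqrt t)$, and there are $t_n\to\infty$ with
$\sqrt{t_n}\,g(t_n)\to0$. By \eqref{eq:q}, $\|q(t_n)\|\lesssim\sqrt{t_n}$. At the
times $t_n$ we therefore have, using \eqref{eq:bulk},
\[
\|F\|^2+\int\psi(Q)\lesssim\|q\|\big(\|\Delta Q\|+\|\psi'(Q)\|\big)\to0,
\qquad \|W\|+\|\Lambda^sU\|\to0 .
\]
For the velocity we split frequencies, as in \cite{Sch}. Let $P_n$ be the
projection onto $|\xi|\le t_n^{-1/2}$. Then
$\|(1-P_n)v(t_n)\|\le\sqrt{t_n}\,g(t_n)$. By \eqref{eq:v} and \eqref{eq:L4},
\[
\|P_nv(t_n)\|\le\|P_nv_0\|
+t_n^{-1/2}\int_0^{t_n}\|\sigma-LF\odot F-v\otimes v\|
\le\|P_nv_0\|+Ct_n^{-1/2}\int_0^{t_n}g\to0 .
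\]
Thus $(E+X)(t_n)\to0$. Estimate \eqref{eq:closed} with $t_0=t_n$ shows that
$(E+X)(t)\to0$, and \eqref{eq:psi'} completes the proof.
\end{proof}

\section{Large data}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Now $\psi\ge0$ everywhere. Let $K$ be a large number, and let $[0,T)$ be the
maximal interval on which the solution exists and satisfies
\[
X\le K,\qquad\|Q\|_{L^\infty}\le K .
\]
We write $C_M$ for constants that depend on $M$ but not on $K$, and $C_K$ for
constants that depend on both. None of them depends on $J$ or, in case (i), on
$\beta_4$. The letter $I$ denotes any subinterval of $[0,T)$ of length at most
one.

We will show that $X+\|Q\|_{L^\infty}\le C_M$ on $[0,T)$, provided that
$\beta_4$ is large, or $J$ is small, in terms of $K$. Choosing $K>C_M$ then
gives $T=\infty$.

\medskip
\noindent\textbf{Step 1: consequences of the energy law.}
In case (i) we have, pointwise,
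$\cD_Q(G,Y)\ge\beta_4|A|^2+\frac{\mu_1}2|Y|^2-C_K|G|^2$. For large $\beta_4$ this
gives
\begin{equation}\label{eq:coer1}
\int\cD_Q(\nabla u,Y)\ge\frac{\beta_4}4\|\nabla u\|^2+\frac{\mu_1}2\|Y\|^2,
\end{equation}
so $Q$ is $\frac{\mu_1}2$-coercive.

In case (ii) put $V=(\nabla v,N,\sqrt{\beta_1}\,Q:A)$. By \eqref{eq:D} and
\eqref{eq:thr}, $\int\cD_Q(Z)\ge\gamma\|V\|^2$ with $\gamma$ independent of $Q$.
The same computation shows that $Q$ is $\delta$-coercive with $\delta$ depending
only on $\|Q\|_{L^\infty}$.

In both cases \eqref{eq:energy} and \eqref{eq:rough} yield
\begin{equation}\label{eq:lowb}
\sup_{[0,T)}E+\int_0^T\!\!\int\cD_Q(Z)\le C_M,\qquad
\int_I\int\cD_Q(\Lambda^sZ)\le C_K .
\end{equation}
Choose $\rho>0$ with $\psi(Q)\simeq|Q|^4$ for $|Q|\ge\rho$, and let
$Q^+=(|Q|-\rho)_+$. Then $(Q^+)^2\lesssim\psi$. Since $\psi$ is smooth and
nonnegative, $|\psi'|^2\lesssim\psi$ on bounded sets, and so
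$|\psi'|^2\lesssim\psi+(Q^+)^6$ everywhere. Using $H^1\subset L^6$ and
$W^{1,6}\subset L^\infty$, we obtain
\begin{equation}\label{eq:Q+}
\|U\|+\|Q^+\|_{H^1}+\|\psi'(Q)\|\le C_M,\qquad
\|Q\|_{L^\infty}\le C_M(1+\|F\|_1).
\end{equation}

We also need the energy identity for first derivatives:
\begin{equation}\label{eq:one}
\frac12\ddt\|\nabla U\|^2+\ip{\partial_k(\cM(Q)Z)}{\partial_kZ}
=-\ip{\nabla\psi'(Q)}{\nabla W}+O\Big(\int|\nabla v||\nabla U|^2\Big).
\end{equation}
To derive it, test \eqref{eq:v} with $-\Delta v$, test \eqref{eq:Q} with
$-\Delta W$, and test $\Delta(\dot q-W)=0$ with $L\Delta Q$. The terms
$L\int\Delta Q:(\Delta v\cdot\nabla Q)$ from the first and third equations
cancel, as do the terms $L\ip{\Delta Q}{\Delta W}$ from the second and third.
The remaining transport terms have the stated form. As
$\nabla v\in L^2_tL^\infty$, Friedrichs' commutator lemma justifies the
computation.

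\medskip
\noindent\textbf{Step 2: the $H^1$ bound in case (i).}
Let $\zeta=\|\nabla v\|_s(1+\|Z\|_s)$. By \eqref{eq:coer1} and \eqref{eq:lowb},
\[
\int_I\zeta\le C_K\beta_4^{-1/2},\qquad\int_0^T\|W\|^2\le C_M .
\]
Each term of $\ip{(\partial_k\cM(Q))Z}{\partial_kZ}$ contains $\nabla v$ or
$\nabla^2v$, so this product is at most $C_K\zeta$ in absolute value. The same
holds for the last term of \eqref{eq:one}.

Put $\cH=\int\psi''(Q)(F_k,F_k)$. Since $c>0$, the Hessian $\psi''$ is bounded
below, and $\cH\ge-C_M$. The equation for $F$ gives
\[
\ip{\nabla\psi'(Q)}{\nabla W}
=\frac12\cH'-\frac12\int\psi'''(Q)(W,F_k,F_k)+O(C_K\zeta).
\]
Here $|\psi'''(Q)|\lesssim1+Q^+$, so the integral is bounded by
\[
C\|W\|\big(\|F\|_{L^4}^2+\|Q^+\|_{L^6}\|F\|_{L^6}^2\big)\le C_M\|W\|\|F\|_1^2 .
\]
Consequently
\[
\frac12\ddt\big(\|\nabla U\|^2+\cH\big)+\frac{\mu_1}2\|\nabla Z\|^2
\le C_M\|W\|\|F\|_1^2+C_K\zeta .
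\]
Next take $w=|\xi|^2$ in \eqref{eq:cross}. Since
$\|\nabla h-\mu_1\nabla W\|\le C_K\zeta$, we get
\[
\ddt J\ip{\nabla W}F+L\|\nabla F\|^2+\cH\le C\|\nabla W\|^2+C_M+C_K\zeta .
\]
Define $y=\frac12\|\nabla U\|^2+\frac12\cH+\theta J\ip{\nabla W}F+C_M$, with
$\theta$ small and $C_M$ so large that $y\ge1+\frac14\|\nabla U\|^2$. Using
$\|\nabla v\|^2\le\|v\|^2+\|\nabla^2v\|^2$ and $J\le J_1$, we find
\[
y'+2\gamma y\le C_M+C_M\|W\|y+C_K\zeta .
\]
We bound $C_M\|W\|$ by $\gamma+C_M\|W\|^2$ and apply Lemma~\ref{lem:gron}. This
gives $y\le C_M(1+C_K\beta_4^{-1/2})$. For large $\beta_4$, in view of
\eqref{eq:Q+},
\begin{equation}\label{eq:H1}
\|U\|_1+\|Q\|_{L^\infty}\le C_M .
\end{equation}

\medskip
\noindent\textbf{Step 3: the $H^s$ bound in case (i).}
By \eqref{eq:H1} we may apply Proposition~\ref{prop:key} with $R=1$,
$\kappa=C_M$ and $\delta=\mu_1/2$. Estimate \eqref{eq:R} gives
$\cR\le C_K\zeta$, while \eqref{eq:Psi} and \eqref{eq:lowb} give
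$\Phi\le C_M+C\Psi$. Hence $\Phi'+\gamma\Phi\le C_M+C_K\zeta$, with $\gamma$
depending on $M$ but not on $K$. For large $\beta_4$, Lemma~\ref{lem:gron} yields
$X\le C_M$.

\medskip
\noindent\textbf{Step 4: the $H^1$ bound in case (ii).}
We may assume $J\le J_1=1$. Take $R=J^{-1/4}$, and split $U=U^\flat+U^\sharp$
into the frequencies $|\xi|\le R$ and $|\xi|>R$. This time let
$\zeta=(J^{1/2}+J^{(s-1)/2})(1+\|Z\|_s^2)$. By Step~1,
\[
\int_I\zeta\le C_K\big(J^{1/2}+J^{(s-1)/2}\big),\qquad\int_0^T\|V\|^2\le C_M .
\]
We must avoid constants that depend on $\|Q\|_{L^\infty}$. Under \eqref{S}, with
$\alpha=Q:A$,
\[
\sigma=\beta_1\alpha Q+\beta_4A+\frac{\mu_2}2N+[Q,h],\qquad
h=\mu_1N+\frac{\mu_2}2A .
\]
We use the identities
\begin{gather*}
Q:\partial_kA=\partial_k\alpha-F_k:A,\qquad
[Q,\partial_kh]:\partial_k\Omega=-\partial_kh:[\partial_k\Omega,Q],\\
\partial_kW=\partial_kN+[\partial_k\Omega,Q]+[\Omega,F_k].
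\end{gather*}
All terms containing an undifferentiated $Q$ outside $V$ then disappear, and
\[
\partial_k\sigma:\partial_k\nabla v+\partial_kh:\partial_kW
=\beta_1|\nabla\alpha|^2+\beta_4|\nabla A|^2+\mu_1|\nabla N|^2
+\mu_2\,\partial_kA:\partial_kN+O(|F||V||\nabla V|).
\]
By \eqref{eq:thr}, the integral of the first four terms dominates
$\gamma\|\nabla V\|^2$. Furthermore,
\[
|\nabla\psi'(Q)|\lesssim(1+|Q|^2)|F|,\qquad
|\nabla W|\lesssim(1+|Q|)|\nabla V|+|F||V| .
\]
Since $d=2$, Ladyzhenskaya's inequality $\|f\|_{L^4}^2\lesssim\|f\|\|f\|_1$ and
\eqref{eq:Q+} give
\[
\|(1+|Q|^3)F\|^2\lesssim\|F\|^2+\|Q^+\|_{L^{12}}^6\|F\|_{L^4}^2\le C_M\|F\|_1 .
\]
Thus \eqref{eq:one} implies
\[
\frac12\ddt\|\nabla U\|^2+\gamma\|\nabla V\|^2
\le C\big\||F||V|\big\|^2+C_M\|F\|_1+C\int|\nabla v||\nabla U|^2 .
\]

Take $w=m|\xi|^2$ in \eqref{eq:cross} and put $\cC_1=J\ip{\nabla W}{mF}$. Then
$|\cC_1|\lesssim\|\nabla U\|^2$. Since $JR^2=J^{1/2}$ and
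$|\nabla h|\lesssim|\nabla V|$,
\[
\cC_1'+\frac L2\|m^{1/2}\nabla F\|^2\le C\|\nabla V\|^2+C_M\|F\|_1+C_K\zeta .
\]
For small $\theta$ define
\[
y=1+\frac12\|\nabla U\|^2+\theta\cC_1\simeq1+\|\nabla U\|^2,\qquad
\Psi_1=\|\nabla V\|^2+\|m^{1/2}\nabla F\|^2 .
\]
The last two differential inequalities give
\begin{equation}\label{eq:y}
y'+\gamma\Psi_1\le C\big\||F||V|\big\|^2+C\int|\nabla v||\nabla U|^2
+C_My^{1/2}+C_K\zeta .
\end{equation}
The first term on the right is controlled by
\[
\big\||F||V|\big\|^2\lesssim\|F\|\|F\|_1\|V\|\|V\|_1
\le\eps\Psi_1+C_{M,\eps}\|V\|^2y .
\]
For the second, note that $\|\nabla^2U^\flat\|^2\lesssim\Psi_1+\zeta$ and
$\|\nabla U^\sharp\|^2\le R^{2-2s}K$. Therefore
\[
\int|\nabla v||\nabla U|^2
\lesssim\|\nabla v\|\|\nabla U\|\|\nabla^2U^\flat\|
+\|\nabla v\|_{L^\infty}\|\nabla U^\sharp\|^2
\le\eps\Psi_1+C_\eps\|V\|^2y+C_K\zeta .
\]
Finally, $y\le C_M+C\Psi_1+C\zeta$. Inserting these bounds in \eqref{eq:y} gives
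\[
y'+\gamma y\le C_M+C_M\|V\|^2y+C_K\zeta .
\]
Lemma~\ref{lem:gron} now proves \eqref{eq:H1} for small $J$.

\medskip
\noindent\textbf{Step 5: the $H^s$ bound in case (ii).}
By \eqref{eq:H1}, the constants $\kappa$ and $\delta$ can now be chosen in terms
of $M$ alone. In particular $\int_0^T\|Z\|^2\le C_M$. We apply
Proposition~\ref{prop:key} with $R=J^{-1/4}$ and estimate $\cR$.

The last term of $\cR$ is at most $C_KJ^{1/2}\Psi$. For $d=2$, \eqref{eq:K}
gives
\[
\|\cK\|\le C_M\Big((X^{1/2}\|Z\|)^{\frac1s}\|Z\|_s^{1-\frac1s}
+(X^{1/2}\|Z\|)^{1-\frac1s}\|Z\|_s^{\frac1s}\Big).
\]
Hence
\[
|\ip\cK{\Lambda^sZ}|+\|\cK_h\|^2\le\eps\Psi+C_{M,\eps}X\|Z\|^2 .
\]
For $\cT$ we use \eqref{eq:Psi}, \eqref{eq:H1} and interpolation:
\begin{gather*}
\|\Lambda^sU^\sharp\|\lesssim R^{-1}\Psi^{\frac12},\qquad
\|\Lambda^sU^\flat\|\le\|\nabla U\|^{\frac1s}
\|\Lambda^{s+1}U^\flat\|^{1-\frac1s}\le C_M\Psi^{\frac12-\frac1{2s}},\\
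\|\nabla v\|_\cA\le C_M\Psi^{\frac1{2s}},\qquad
\|U\|_\cA\lesssim\|U\|_1^{1-\frac1{2s}}\|U\|_s^{\frac1{2s}}
\le C_M(1+\Psi)^{\frac1{4s}} .
\end{gather*}
Split each factor $\|\Lambda^sU\|$ in \eqref{eq:T} into its two parts. The terms
containing $\Lambda^sU^\sharp$ are at most $C_KR^{-1}\Psi$. The others are at
most $C_M(1+\Psi)^{1-\frac1{4s}}$.

For small $J$, \eqref{eq:key} therefore becomes
\[
\Phi'+\gamma\Phi\le C_M+C_M\|Z\|^2\Phi,
\]
with $\gamma$ independent of $K$. Lemma~\ref{lem:gron} gives $X\le C_M$. This
proves global existence and the bounds in both cases. Uniqueness follows from
Proposition~\ref{prop:local}.

\medskip
\noindent\textbf{Step 6: long-time behaviour in $\R^d$.}
Keep the coefficients fixed. Let $t_n\to\infty$ and $x_n\in\R^d$ be arbitrary,
and consider the translates of the solution by $(t_n,x_n)$ on
$[0,1]\times\R^d$. Along this sequence $Q$ is bounded, $U$ is bounded in
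$L^\infty_tH^s$ and, by \eqref{eq:lowb}, $\partial_tU$ is bounded in
$L^2_tH^{s-1}$. So a subsequence of $(U,Q)$ converges locally uniformly.

Since $\int_{t_n}^{t_n+1}\|Z\|^2\to0$, the limit has $W=0$ and $\nabla v=0$. As
$v\in L^2$, also $v=0$. The limit tensor $Q_\infty$ is thus independent of time.
It is bounded, has finite energy and solves $L\Delta Q_\infty=\psi'(Q_\infty)$.
The tensor
\[
L\nabla Q_\infty\odot\nabla Q_\infty
-\Big(\frac L2|\nabla Q_\infty|^2+\psi(Q_\infty)\Big)\Id
\]
is integrable and divergence free, so its integral vanishes. Taking the trace
gives Pohozaev's identity
\[
\frac{(d-2)L}2\|\nabla Q_\infty\|^2+d\int\psi(Q_\infty)=0 .
\]
Hence $\psi(Q_\infty)=0$ and $\psi'(Q_\infty)=0$. Being bounded and harmonic,
$Q_\infty$ is constant. Therefore $|U|+\psi(Q)$, evaluated at $(t_n,x_n)$, tends
to $0$ along the subsequence. As the sequence was arbitrary, the convergence is
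uniform.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Suppose that $\eps_0$ and $C$ exist.

\medskip
\noindent\textbf{Case (i).}
Take $P$ from Lemma~\ref{lem:bulk}(b) and a nonzero $\chi\in C_c^\infty$ with
$\chi\ge0$. Consider the data
\[
v_0=0,\qquad W_0=0,\qquad Q_0=Q_*+\eps\chi(\eps^{3/5}x)P .
\]
For small $\eps$,
\[
\eta_0\lesssim\eps^{1-3d/10}\to0,\qquad
E(0)\le\eps^{-3d/5}\big(C\eps^{16/5}-\gamma\eps^3\big)<0 .
\]
By \eqref{eq:main}, $Q$ remains in any prescribed neighbourhood of $Q_*$ once
$\eps$ is small. For $d=3$ this follows from $\|q\|_{L^\infty}\lesssim\|F\|_1$.
For $d=2$ we have $Q_*=0$ and $a<0$, so $\psi'$ does not vanish on small circles
around $0$. Since $\psi'(Q)$ is uniformly small and $Q(t,x)\to0$ as
$|x|\to\infty$, the tensor cannot cross such a circle. Lemma~\ref{lem:coer} and
\eqref{eq:energy} now give $E(t)\le E(0)<0$ for all $t$.

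The inequality of Bochnak and {\L}ojasiewicz \cite{BL} states that a real
analytic function with $f(x_0)=0$ satisfies $|f(x)|\le C|x-x_0||\nabla f(x)|$
near $x_0$. Together with \eqref{eq:q} and \eqref{eq:main}, it gives
\[
0<-E(0)\le-\int\psi(Q(t))\lesssim\|q(t)\|\|\psi'(Q(t))\|
\lesssim\sqrt{1+t}\,\|\psi'(Q(t))\| .
\]
Thus $\int_0^\infty\|\psi'(Q)\|^2=\infty$, contrary to \eqref{eq:main}.

\medskip
\noindent\textbf{Case (ii).}
Multiply a fixed perturbation of the state $(v,Q,\dot Q)=(0,Q_*,0)$ by $\eps$,
divide the resulting perturbation of the solution by $\eps$, and let $\eps\to0$.
By \eqref{eq:main} and \eqref{eq:q}, a weak limit exists and solves the
linearised system, with $\sup_t\|U(t)\|_s$ bounded by a constant times the size
of the data.

In Fourier variables the linearised system is an ordinary differential equation
whose matrix depends continuously on $\xi\ne0$. An eigenvalue with positive real
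part at one frequency persists at nearby frequencies, and this would contradict
the bound. We now exhibit such an eigenvalue.

Diagonalise $Q_*$ and order its first two eigenvalues so that
$\ell=\lambda_1-\lambda_2$ satisfies $\mu_2\ell\le0$. Let
$P=e_1\otimes e_2+e_2\otimes e_1$. By \eqref{eq:hess}, which holds at any $Q_*$,
we have $\psi''(Q_*)P=\omega P$ for some $\omega\in\R$. Under \eqref{S}, the
ansatz $v=u(t,x_1)e_2$, $q=\phi(t,x_1)P$ reduces the linearised system to
\[
\partial_tu=B\partial_1^2u+\nu\,\partial_1\partial_t\phi,\qquad
J\partial_t^2\phi+\mu_1\partial_t\phi+\frac\nu2\partial_1u
=L\partial_1^2\phi-\omega\phi,
\]
where
\[
B=\frac12(\beta_4-\mu_2\ell+\mu_1\ell^2)>0,\qquad \nu=\frac{\mu_2}2-\mu_1\ell,
\qquad \mu_1B-\frac{\nu^2}2=\frac{4\mu_1\beta_4-\mu_2^2}8=:-\Gamma<0 .
\]
The modes $e^{zt+ikx_1}$ correspond to the roots of
\[
Jz^3+(\mu_1+JBk^2)z^2+\big((L-\Gamma)k^2+\omega\big)z+Bk^2(Lk^2+\omega)=0 .
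\]
Write this polynomial as $\sum a_jz^j$. If all its roots had nonpositive real
part, then
\[
a_2a_1-a_3a_0=-a_3^2\prod_{i<j}(z_i+z_j)\ge0 .
\]
But $a_2a_1-a_3a_0=-JB\Gamma k^4+O(k^2)$, which is negative for large $k$.
\end{proof}

\section{Some Open Problems}\label{sec:open}

\begin{itemize}
\item \textbf{Large planar data with fixed coefficients.}
The thresholds in Theorem~\ref{thm:large} depend on the size of the data. The
natural goal is global regularity for $d=2$ and every $J>0$ under \eqref{S} and
\eqref{eq:thr}, and we have neither proved nor disproved it. Our argument uses
parabolic smoothing up to a frequency that grows as $J\to0$, and it has no
substitute for this when $J$ is fixed.

\item \textbf{The unstable isotropic state in the whole space.}
For $a<0$, Proposition~\ref{prop:sharp} shows that \eqref{eq:main} fails near
$Q=0$, while Theorem~\ref{thm:large} gives global solutions from such data on
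tori. Whether they are global in $\R^d$ remains open. There the energy relative
to $Q=0$ is not bounded below.

\item \textbf{The borderline viscosity and rates.}
We do not treat $\mu_2^2=4\mu_1\beta_4$. It would also be of interest to find the
rate of decay in Theorem~\ref{thm:small} for localised data.
\end{itemize}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}

We use the classical product law, valid on $\R^d$ and $\T^d$ for $r>0$ (see
\cite[Chapter~2]{BCD}):
\begin{equation}\label{A:prod}
\|\Lambda^r(fg)\|\lesssim\|f\|_{L^\infty}\|\Lambda^rg\|
+\|g\|_{L^\infty}\|\Lambda^rf\| .
\end{equation}
Applied repeatedly to powers of $Q-Q_*$, it gives for every polynomial $\Pi$
\begin{equation}\label{A:comp}
\|\Lambda^r\Pi(Q)\|\le C(\|Q\|_{L^\infty})\|\Lambda^rQ\| .
\end{equation}
The next lemma contains elementary versions of the commutator estimates of
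\cite{KP,FMRR}.

\begin{lemma}\label{lem:ineq}
Let $s>d/2$ and $|\nabla w|\le B(1+|\xi|)^{2s}$. Then
\begin{gather}
\|f\|_{L^\infty}\lesssim\|f\|_\cA\lesssim\|f\|^{1-\frac d{2s}}
\|f\|_s^{\frac d{2s}},\label{A:int}\\
\|[\Lambda^s,f]g\|\lesssim\|\nabla f\|_\cA\|\Lambda^{s-1}g\|
+\|\Lambda^sf\|\|g\|_\cA,\label{A:com}\\
\|[\Lambda^s,v\cdot\nabla]g\|\lesssim\|\nabla v\|_\cA\|\Lambda^sg\|
+\|\Lambda^s\nabla v\|\|g\|_\cA,\label{A:tr}\\
|\ip f{[w,v\cdot\nabla]g}|\lesssim B\|\nabla v\|_s\|f\|_s\|\nabla g\|_s .
\label{A:tri}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{A:int}, split the frequencies at $|\xi|=(\|f\|_s/\|f\|)^{1/s}$ and
use the Cauchy--Schwarz inequality. Since $s\ge1$,
\[
\big||\xi|^s-|\eta|^s\big|\lesssim|\xi-\eta||\eta|^{s-1}+|\xi-\eta|^s,\qquad
\big||\xi|^s-|\eta|^s\big||\eta|\lesssim|\xi-\eta||\eta|^s+|\xi-\eta|^{s+1}.
\]
Young's convolution inequality then gives \eqref{A:com} and \eqref{A:tr}.
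Finally,
\[
|w(\xi)-w(\eta)|\le B|\xi-\eta|\big(1+\max(|\xi|,|\eta|)\big)^{2s},
\]
and the two largest of $|\xi|,|\eta|,|\xi-\eta|$ are comparable. Put a weight of
order $s$ on each of the two corresponding functions and estimate the third in
$\|\cdot\|_\cA$. This proves \eqref{A:tri}.
\end{proof}

\begin{lemma}\label{lem:gron}
Let $y,f,g\ge0$ satisfy $y'+\gamma y\le gy+f$ on $[0,T)$, with $y$ locally
absolutely continuous. If $\int_0^Tg\le G$ and $\int_If\le f_0$ for all
intervals $I$ of length at most one, then
\[
y(t)\le e^G\Big(y(0)+\frac{f_0}{1-e^{-\gamma}}\Big).
\]
\end{lemma}

\begin{proof}
Gronwall's lemma gives
$y(t)\le e^G\big(y(0)+\int_0^te^{-\gamma(t-t')}f(t')\,dt'\big)$. Cut the integral
into pieces of length at most one, starting from $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} A.~V.~Babin and M.~I.~Vishik, \emph{Attractors of Evolution
Equations}, North-Holland, 1992.

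\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis
and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BL} J.~Bochnak and S.~{\L}ojasiewicz, \emph{A converse of the
Kuiper--Kuo theorem}, Proceedings of Liverpool Singularities Symposium I,
Lecture Notes in Math. 192, Springer, 1971, 254--261.

\bibitem{BNP} Y.~Brenier, R.~Natalini and M.~Puel, \emph{On a relaxation
approximation of the incompressible Navier--Stokes equations}, Proc. Amer. Math.
Soc. 132 (2004), 1021--1028.

\bibitem{DZ} F.~De Anna and A.~Zarnescu, \emph{Global well-posedness and
twist-wave solutions for the inertial Qian--Sheng model of liquid crystals},
J. Differential Equations 264 (2018), 1080--1118; arXiv:1608.08872.

\bibitem{FMRR} C.~L.~Fefferman, D.~S.~McCormick, J.~C.~Robinson and
J.~L.~Rodrigo, \emph{Higher order commutator estimates and local existence for
the non-resistive MHD equations and related models}, J. Funct. Anal. 267 (2014),
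1035--1056.

\bibitem{FRSZ} E.~Feireisl, E.~Rocca, G.~Schimperna and A.~Zarnescu, \emph{On a
hyperbolic system arising in liquid crystals modeling}, arXiv:1610.07828.

\bibitem{Fi} P.~Finsler, \emph{\"Uber das Vorkommen definiter und semidefiniter
Formen in Scharen quadratischer Formen}, Comment. Math. Helv. 9 (1936/37),
188--192.

\bibitem{JL} N.~Jiang and Y.-L.~Luo, \emph{On well-posedness of
Ericksen--Leslie's hyperbolic incompressible liquid crystal model},
arXiv:1709.06370.

\bibitem{JLMT} N.~Jiang, Y.-L.~Luo, Y.~Ma and S.~Tang, \emph{Entropy inequality
and energy dissipation of inertial Qian--Sheng model for nematic liquid
crystals}, arXiv:2012.07326.

\bibitem{KP} T.~Kato and G.~Ponce, \emph{Commutator estimates and the Euler and
Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{LW} S.~Li and W.~Wang, \emph{Rigorous justification of the uniaxial
limit from Qian--Sheng's inertial $Q$-tensor theory to the Ericksen--Leslie
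theory}, arXiv:1910.00318.

\bibitem{LWZ} S.~Li, W.~Wang and Q.~Zeng, \emph{Rigorous uniaxial limit of the
Qian--Sheng inertial $Q$-tensor hydrodynamics for liquid crystals},
arXiv:2401.01509.

\bibitem{LM} Y.-L.~Luo and Y.~Ma, \emph{Zero inertia limit of incompressible
Qian--Sheng model}, Anal. Appl., doi:10.1142/S0219530521500184.

\bibitem{PR} M.~Paicu and G.~Raugel, \emph{Une perturbation hyperbolique des
\'equations de Navier--Stokes}, ESAIM Proc. 21 (2007), 65--87.

\bibitem{PZ} M.~Paicu and A.~Zarnescu, \emph{Energy dissipation and regularity
for a coupled Navier--Stokes and $Q$-tensor system}, Arch. Ration. Mech. Anal.
203 (2012), 45--67.

\bibitem{QS} T.~Qian and P.~Sheng, \emph{Generalized hydrodynamic equations for
nematic liquid crystals}, Phys. Rev. E 58 (1998), 7475--7485.

\bibitem{Sch} M.~E.~Schonbek, \emph{$L^2$ decay for weak solutions of the
Navier--Stokes equations}, Arch. Ration. Mech. Anal. 88 (1985), 209--222.

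\bibitem{WLW} X.~Wang, S.~Li and T.~Wang, \emph{Local well-posedness of the
inertial Qian--Sheng's $Q$-tensor dynamical model near uniaxial equilibrium},
Bound. Value Probl. (2021), doi:10.1186/s13661-021-01498-6.

\end{thebibliography}
\end{document}
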